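# Sanov's bound at finite sample size, exact Glivenko–Cantelli rates, and their use in Bayesian inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the Wasserstein distance $D_n$, of any order $p\ge1$, between a law on a Polish space and the empirical measure of $n$ draws from it. Only a finite $p$-th moment is assumed, and no constant depends on the law or on the space. Section 2 shows that the upper deviations of $D_n$ are determined by its $L^p$ norm, by Sanov's variational problem, and by the effect of a single observation. Theorems 2.1 and 2.2 give matching upper and lower bounds at every sample size, with sharp leading constants. Theorem 2.3 gives necessary and sufficient conditions for almost sure and uniform rates, and Theorem 2.4 is the corresponding law of the iterated logarithm. On bounded spaces, Theorem 2.6 provides a confidence radius that is computed from the data and is optimal at every law. Section 3 deduces an observable bound, valid for all priors and all $n\ge4$, on the error made in replacing posterior and predictive distributions by their empirical counterparts.

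## 1. Introduction and description of the results

How fast does an empirical measure approach the law that generated the sample? Since Dudley [14] this question has often been posed for transport distances, and most answers estimate the expected distance; see [1, 2, 3, 5, 16, 17, 30]. Applications usually need a bound that holds with prescribed probability, or for all sample sizes at once. This paper determines such bounds for every law, given the expected distance.

Let $(\mathbb S,\operatorname{dist})$ be a complete separable metric space, let $p\ge1$, and let $W$ be the Wasserstein distance of order $p$. Let $\xi_1,\xi_2,\dots$ be i.i.d. from a law $\mu$ with finite $p$-th moment. Put
$$e_n=\frac1n\sum_{i\le n}\delta_{\xi_i},\qquad D_n=W(e_n,\mu),\qquad m_n=\|D_n\|_p,\qquad \ell_n=\log\log(n\vee e^e),$$
where $\|\cdot\|_p$ is the $L^p$ norm. The letters $c,C$ denote positive constants that depend only on $p$, unless more is indicated.

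Dolera and Regazzini [12] looked for diverging sequences $b_n$ such that
$$\mathsf E\Big[\sup_n\,(b_nD_n)^p\Big]<\infty,\tag{1.1}$$
$$\limsup_n b_nD_n<\infty\quad\text{a.s.}\tag{1.2}$$
They obtained $b_n=(n/\ell_n)^{1/2p}$ on $\mathbb R^d$, for $p>d/2$ and a finite moment of order above $2p$. They used these properties to approximate Bayesian inferences, and left open the sample size from which the resulting bounds apply.

The central object here is the *Sanov modulus*
$$\Theta(h)=\sup\{W(\nu,\mu):H(\nu|\mu)\le h\},$$
where $H$ is relative entropy. Sanov's theorem suggests that $D_n$ exceeds $\Theta(t/n)$ with probability about $e^{-t}$, when $t$ is proportional to $n$ and $n\to\infty$. Section 2 proves that this holds for all $n$ and all $t$ above a constant. The only corrections are a factor $1\pm\varepsilon$, an additive multiple of $m_n$, and a term accounting for single outlying observations. Complete criteria for (1.1) and (1.2) follow.

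Earlier work is of three kinds.

* **Sanov's theorem and transport inequalities.** The asymptotic theorem for $W$ is in [29], and [7] obtains finite-sample upper bounds by covering arguments. Marton's tensorization [25] gives deviation bounds in [6, 18, 19]. That method replaces $\Theta^p$ by its least concave majorant, which can change the rate. For the uniform law on $[0,1]$ and $p>2$ it gives $(t/n)^{1/p}$ instead of $(t/n)^{1/2}$.
* **Bounds over classes of laws.** The deviation and almost sure bounds in [10, 11, 16, 23, 30] are expressed through dimensions and moments. They need not be sharp for a given law. Euclidean samples are studied further in [9, 21].
* **The case $p=1$.** Here $D_n$ is the norm of a sum of independent vectors, and the Banach space laws of the iterated logarithm [15, 22] apply.

For $p>1$, I know of no earlier two-sided deviation estimate for general laws, and no necessary and sufficient criterion for (1.1) or (1.2).

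The main argument rests on exchangeability. Conditioning the sample on a symmetric event of probability $e^{-t}$ makes it an exchangeable vector. Each of its early predictive distributions then has entropy at most about $t/n$, so Marton's coupling can be used without averaging over unequal entropies. Convexity transfers the estimate from the early observations to the whole sample. The entropy bound for the first marginal is Csiszár's [8], and the reverse submartingale property of convex distances is developed in [24]. The new step is to apply the entropy bound to successive predictive distributions, and to stop the coupling before it deteriorates.

Section 3 returns to the Bayesian problem of [12]. All proofs are in Section 4.

## 2. Results for the i.i.d. case

Assume that $\mu$ is not a point mass, so that $m_n>0$. To allow heavy tails, define for a Borel set $A$
$$\Theta_A(h)=\sup\{W(\nu,\mu):\ H(\nu|\mu)\le h,\ \ \nu\le\mu\text{ on }A^c\}.$$
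Thus $\Theta=\Theta_{\mathbb S}$. The effect of one observation at $x$ is
$$\gamma_n(x)=W\big((1-\tfrac1n)\mu+\tfrac1n\delta_x,\ \mu\big).$$

The basic inequality contains no unspecified constant.

**Theorem 2.1.** *Let $1\le k\le n\le N$, $t>0$, and let $A$ be a Borel set. With $\mathcal E$ a standard exponential variable, put*
$$\bar\theta=\Big\|\Theta_A\Big(\frac{t+\mathcal E}{n-k+1}\Big)\Big\|_p .$$
*Then*
$$\mathsf P\Big[\max_{n\le j\le N}D_j>m_k+\bar\theta,\ \ \xi_1,\dots,\xi_N\in A\Big]\le e^{-t}.\tag{2.1}$$

See Subsection 4.1 for the proof. When $A=\mathbb S$ one may let $N\to\infty$. Taking $k/n$ near $0$ or near $1$ gives two different sharp estimates, and the first has a converse.

**Theorem 2.2.** *For each $\varepsilon\in(0,1)$ there is $C=C(p,\varepsilon)$ such that the following hold for all $n\ge1$, $t\ge C$ and Borel $A$.*

(a) $\mathsf P\big[D_n>(1+\varepsilon)\Theta_A(t/n)+Cm_n\big]\le e^{-t}+n\mu(A^c)$.

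(b) *If $\gamma_n\le g<\infty$ on $A$, then* $\mathsf P\big[D_n\ge(1-\varepsilon)\Theta_A(t/n)-C(m_n+g)\big]\ge e^{-t}$.

(c) *If $n\ge C$, then* $\mathsf P\big[|D_n-m_n|>\varepsilon m_n+C\,\Theta_A(t/n)\big]\le2e^{-t}+n\mu(A^c)$.

See Subsection 4.2 for the proof. A large deviation therefore comes either from one outlying observation or from a change of the sampling law. To quantify this, let $K=K(p)$ be the constant fixed in Subsection 4.3, and put
$$I_n(r)=\inf\{H(\nu|\mu):\ W(\nu,\mu)\ge Kr,\ \ \nu\le\mu\text{ on }\{\gamma_n>r\}\},$$
$$T_n(r)=n\,\mu(\gamma_n>r)+e^{-nI_n(r)}.$$
As usual, $\inf\emptyset=\infty$.

**Theorem 2.3.** *Let $b_n>0$ be non-decreasing, with $b_n/n$ non-increasing, and put $\Sigma(\lambda)=\sum_{i\ge0}T_{2^i}(\lambda/b_{2^i})$.*

(i) *If $r\ge Km_n$, then*
$$\mathsf P[D_n>r/2]\ge c\,T_n(r),\qquad \mathsf P\Big[\max_{n\le j\le2n}D_j>Cr\Big]\le C\,T_n(r).$$

(ii) *If $\lambda\ge K\sup_nb_nm_n$, then*
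$$\mathsf P\big[\sup_nb_nD_n>c\lambda\big]\ge c\min\{1,\Sigma(\lambda)\},\qquad \mathsf P\big[\sup_nb_nD_n>C\lambda\big]\le C\,\Sigma(\lambda).$$
*In particular, (1.1) holds if and only if $\sup_nb_nm_n<\infty$ and $\sum_{l\ge0}2^{lp}\min\{1,\Sigma(2^l)\}<\infty$.*

(iii) *Put $\Lambda=\inf\{\lambda>K\limsup_nb_nm_n:\ \Sigma(\lambda)<\infty\}$. Almost surely,*
$$c\Lambda\le\limsup_nb_nD_n\le C\Lambda.$$
*In particular, (1.2) holds if and only if $\Lambda<\infty$.*

See Subsection 4.3 for the proof. When single observations are negligible, the almost sure rate can be written down.

**Theorem 2.4.** *Let $A_n$ be increasing Borel sets with $\sum_n\mu(A_n^c)<\infty$. Put $\theta_n=\Theta_{A_n}(\ell_n/n)$, assumed finite, and $g_n=\sup_{A_n}\gamma_n$. The following hold almost surely.*

(i) *The quantity $\limsup_nD_n/(m_n+\theta_n)$ is at most $C$. It is at least $c$ if $g_n=o(m_n+\theta_n)$.*

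(ii) *If $\theta_n=o(m_n)$, then $D_n/m_n\to1$.*

(iii) *If $m_n+g_n=o(\theta_n)$, then $\limsup_nD_n/\theta_n=1$.*

See Subsection 4.4 for the proof. For example, let $p\le2$, let $\mu$ have bounded support, and take $A_n$ equal to that support. Then $g_n=O(n^{-1/2})$. Tilting $\mu$ by a non-constant Lipschitz function gives $\Theta(h)\ge c_\mu\sqrt h$ for small $h$. Hence, for every such law on every space, the almost sure order of $D_n$ is exactly $m_n+\Theta(\ell_n/n)$.

These theorems take $m_n$ as given. They also do not identify the constant in Theorem 2.4(i) when $m_n$ and $\theta_n$ are comparable. The next statement shows how they are applied.

**Proposition 2.5.** *Let $\mathbb S=[0,1]^d$, and let $\mu$ have a density between $1/b$ and $b$. Put $a=\max\{2,\ pd/(p+d)\}$. With constants depending on $p,d,b$, one has $\Theta(h)\asymp h^{1/a}$ for $h\le1$, and*
$$e^{-Cnr^a}\le\mathsf P[D_n>r]\le e^{-cnr^a}\qquad(Cm_n\le r\le c).$$
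*Moreover, $D_n/m_n\to1$ a.s. for every $p$ if $d\ge3$, or if $d=2$ and $\mu$ is uniform.*

See Subsection 4.5 for the proof. For comparison, the general bound of [16] has the exponent $\max\{2p,d\}$ in place of $a$, with a logarithmic correction when $2p=d$.

The last theorem of this section removes the dependence on the unknown law. Let $\mathbb S$ be bounded, and reverse the arguments of the entropy:
$$\Omega^\mu(h)=\sup\{W(\nu,\mu):H(\mu|\nu)\le h\}.$$
This is a modulus of continuity in the sense of Donoho and Liu [13]. The observable quantity $\Omega^{e_n}(h)$ is the radius of Owen's empirical likelihood region [26], with mass allowed off the sample. For $n\ge4$, let $\hat m_n^p$ be the average of $W^p(e_I,e_n)$ over the subsamples $I$ of size $\lfloor n/4\rfloor$, where $e_I$ is the empirical measure of $I$. Put
$$r_n(t)=m_n+\Omega^\mu(t/n),\qquad \hat r_n(t)=\hat m_n+\Omega^{e_n}(t/n).$$

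**Theorem 2.6.** *Let $\mathbb S$ be bounded.*

(i) *For $n\ge4$ and $t\ge1$, with probability at least $1-e^{-t}$,*
$$\sup_{j\ge n}D_j\le C\,\hat r_n(t)\qquad\text{and}\qquad c\,r_n(t)\le\hat r_n(t)\le C\,r_n(t).$$

(ii) *Let $n,t\ge C$. Suppose that a statistic $U_n$ satisfies $\nu^n[W(e_n,\nu)>U_n]\le e^{-t}$ for every law $\nu$. Then $\mathsf P[U_n\ge c\,r_n(t)]\ge1/2$, whatever $\mu$ is.*

See Subsection 4.6 for the proof. Boundedness cannot be dropped: on an unbounded space $\Omega^\mu=\infty$, and the proof of (ii) shows that no finite radius is valid for all laws.

## 3. Exchangeable random variables

Now let the $\xi_i$ be exchangeable under $\mathsf P_\pi$. They are i.i.d. given a random law $\tilde\mu$ with prior $\pi$, and $\tilde\mu$ is assumed to have a finite $p$-th moment a.s. Let $\pi_n$ be the posterior. The error made in replacing $\pi_n$ by the point mass at $e_n$ is
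$$R_n=\Big(\int W^p(\mu,e_n)\,\pi_n(d\mu)\Big)^{1/p}.$$

By [12, Theorem 3.2], $R_n$ also controls predictions. For each $m$, it a.s. bounds the order-$p$ Wasserstein distance between the predictive law of $\frac1m\sum_{i\le m}\delta_{\xi_{n+i}}$ and its bootstrap version, in which the future observations are drawn from $e_n$.

Theorem 3.1 of [12] bounds $\limsup_nb_nR_n$ by a function of the unknown $\tilde\mu$. On bounded spaces, the next result replaces this by an observable bound that holds from the fourth observation on. Let $n^*$ be the largest power of two not exceeding $n$.

**Theorem 3.1.** *Let $\mathbb S$ be bounded. For every prior and every $t\ge1$,*
$$\mathsf P_\pi\Big[R_n\le C\,\hat r_{n^*}(t+\ell_{n^*})\ \text{ for all }n\ge4\Big]\ge1-e^{-t}.$$

The bound requires no knowledge of the prior or the posterior. Priors concentrated at one law are allowed, so Theorem 2.6(ii) limits any improvement, apart from the term $\ell_{n^*}$ paid for uniformity in $n$.

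When the mean dominates, the posterior concentrates on a sphere around $e_n$. Here $\mathbb S$ may be unbounded.

**Theorem 3.2.** *Suppose that $\pi$-almost every law satisfies the hypotheses of Theorem 2.4(ii). Then, $\mathsf P_\pi$-a.s., for every $\varepsilon>0$,*
$$\pi_n\big\{\mu:\ |W(\mu,e_n)-m_n(\mu)|>\varepsilon\,m_n(\mu)\big\}\to0.$$

See Subsection 4.7 for both proofs.

## 4. Proofs

### 4.1 Proof of Theorem 2.1

Extend $W$ to pairs of finite measures of equal mass. Then $W^p$ is homogeneous of degree one and subadditive, also under integration. In particular it satisfies Jensen's inequality, and adding the same measure to both arguments does not increase it.

For a signed measure $\sigma\ge-\mu$ of total mass zero, and for $0<\lambda\le1$, put
$$[\sigma]=W(\mu+\sigma,\mu),\qquad \kappa(\lambda)=\frac1{1-(1-\lambda)^{1/p}}.$$
The function $\kappa$ is continuous and decreasing, with $\kappa(1)=1$ and $\kappa(\lambda)\le p/\lambda$. Call an event *$n$-symmetric* if it is invariant under permutations of $\xi_1,\dots,\xi_n$.

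**Lemma 4.1.** *For $0<\lambda\le1$, $k\le n$ and every $n$-symmetric event $B$,*
$$[\lambda\sigma]\le[\sigma]\le\kappa(\lambda)[\lambda\sigma],\tag{4.1}$$
$$\mathsf E[D_n^p;B]\le\mathsf E[D_k^p;B],\tag{4.2}$$
$$\Theta_A(h)\le\kappa(\lambda)\Theta_A(\lambda h),\qquad m_n\le m_k\le\kappa(k/n)m_n,\qquad\gamma_k\le\kappa(k/n)\gamma_n,\tag{4.3}$$
$$\Big[\frac1n\sum_{k<i\le n}(\delta_{\xi_i}-\mu)\Big]\le D_k+D_n.\tag{4.4}$$

*Proof.* Write $\mu+\lambda\sigma=\lambda(\mu+\sigma)+(1-\lambda)\mu$. This measure is within $\lambda^{1/p}[\sigma]$ of $\mu$, and within $(1-\lambda)^{1/p}[\sigma]$ of $\mu+\sigma$. The triangle inequality gives (4.1). If $[\sigma]=\infty$, then $[\lambda\sigma]=\infty$ as well.

The measure $e_n$ is the average of the empirical measures of its $k$-point subsamples. Convexity gives (4.2), and hence $m_n\le m_k$.

The other claims in (4.3) follow from (4.1). For $\Theta_A$ use the convexity of entropy. For $m_k$ use Jensen's inequality and $\mathsf E[e_n\mid\xi_1,\dots,\xi_k]-\mu=\frac kn(e_k-\mu)$.

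Finally, $\frac kn\mu+\frac1n\sum_{k<i\le n}\delta_{\xi_i}$ is within $D_k$ of $e_n$, which gives (4.4). ∎

**Lemma 4.2.** *Let $B\subseteq\{\xi_1,\dots,\xi_n\in A\}$ be $n$-symmetric, with $\mathsf P(B)\ge e^{-t}$, and let $\mathsf Q=\mathsf P(\cdot\mid B)$. On an extension of the space, there are $Y_1,\dots,Y_k$ that are i.i.d. from $\mu$ under $\mathsf Q$ and satisfy $\mathsf E_{\mathsf Q}\operatorname{dist}(\xi_i,Y_i)^p\le\bar\theta^p$. Consequently,*
$$\big|\,\|D_k\|_{L^p(\mathsf Q)}-m_k\big|\le\bar\theta.\tag{4.5}$$

*Proof.* Let $\mathcal F_i=\sigma(\xi_1,\dots,\xi_i)$ and $\phi_i=\mathsf P(B\mid\mathcal F_i)$. Let $q_i$ be the law of $\xi_{i+1}$ given $\mathcal F_i$ under $\mathsf Q$.

Under $\mathsf Q(\cdot\mid\mathcal F_i)$, the vector $(\xi_{i+1},\dots,\xi_n)$ is exchangeable, with density at most $1/\phi_i$ with respect to $\mu^{n-i}$. Entropy relative to a product measure is at least the sum of the entropies of the marginals. Therefore
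$$(n-i)\,H(q_i|\mu)\le\log(1/\phi_i),\qquad q_i(A)=1.\tag{4.6}$$
Moreover, for $u\ge0$,
$$\mathsf Q[\phi_i<e^{-t-u}]=\frac{\mathsf E[\phi_i;\ \phi_i<e^{-t-u}]}{\mathsf P(B)}\le e^{-u}.\tag{4.7}$$
Thus $\log(1/\phi_i)$ is stochastically dominated by $t+\mathcal E$. It follows that $\mathsf E_{\mathsf Q}W^p(q_i,\mu)\le\bar\theta^p$ for $0\le i<k$.

Choose an optimal coupling of $q_i$ and $\mu$ measurably [28, Corollary 5.22]. Draw $Y_{i+1}$ from its conditional law given $\xi_{i+1}$, using fresh randomness. Given $(\xi_j,Y_j)_{j\le i}$, the variable $\xi_{i+1}$ has law $q_i$, so $Y_{i+1}$ has law $\mu$. Hence the $Y_i$ are i.i.d. and have the stated cost. Minkow\-ski's inequality gives (4.5). ∎

Suppose now that the event $B$ in (2.1) has probability greater than $e^{-t}$, and put $r=m_k+\bar\theta$. The event $B$ is $n$-symmetric, so (4.5) gives $\mathsf E_{\mathsf Q}D_k^p\le r^p$.

Let $\tau$ be the last $j\in[n,N]$ with $D_j>r$. Since $B\cap\{\tau=j\}$ is $j$-symmetric, (4.2) gives $\mathsf E_{\mathsf Q}D_k^p\ge\mathsf E_{\mathsf Q}D_\tau^p>r^p$. This contradiction proves Theorem 2.1. ∎

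For later use, (4.3) yields
$$\bar\theta\le\kappa\Big(\frac{n-k+1}n\Big)\,\Big\|\kappa\Big(\frac t{t+\mathcal E}\Big)\Big\|_p\,\Theta_A(t/n).\tag{4.8}$$
The middle factor is bounded for $t\ge1$. It tends to $1$ as $t\to\infty$, by dominated convergence. Taking $k=\lceil n/2\rceil$ gives, for $t\ge1$,
$$\mathsf P\Big[\max_{n\le j\le N}D_j>C\big(m_n+\Theta_A(t/n)\big),\ \ \xi_1,\dots,\xi_N\in A\Big]\le e^{-t}.\tag{4.9}$$

### 4.2 Proof of Theorem 2.2

Constants in this subsection may depend on $\varepsilon$, except in Lemma 4.3.

**Parts (a) and (c).** Take $\delta=\delta(p,\varepsilon)\in(0,1/4)$ small. Apply Theorem 2.1, (4.3) and (4.8), first with $k=\lceil\delta n\rceil$ and then with $k=\lceil(1-\delta)n\rceil$. This gives (a) and the upper half of (c), for $\max_{n\le j\le N}D_j$ on the event $\{\xi_1,\dots,\xi_N\in A\}$.

For the lower half, let $n\ge1/\delta$, $n\le N\le(1+\delta)n$ and $k=n-\lceil\delta n\rceil$. Suppose that
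$$B=\Big\{\min_{n\le j\le N}D_j<r,\ \ \xi_1,\dots,\xi_N\in A\Big\}$$
has probability at least $e^{-t}$. Let $\tau$ be the last $j\in[n,N]$ with $D_j<r$. Put $w=1-k/\tau\in[\delta,3\delta]$ and $\bar w=\mathsf E_{\mathsf Q}[w\mid\mathcal F_k]$.

Since $B\cap\{\tau=j\}$ is $j$-symmetric,
$$\mathsf E_{\mathsf Q}[e_\tau\mid\mathcal F_k]=(1-\bar w)e_k+\bar w\,q',$$
where $q'$ is the law of $\xi_{k+1}$ under $\mathsf Q(\cdot\mid\mathcal F_k)$ reweighted by $w/\bar w$. This weight is $n$-symmetric and at most $3$. The argument for (4.6) gives $q'(A)=1$ and $(n-k)H(q'|\mu)\le\log(3/\phi_k)$. By (4.7) and (4.3),
$$\|W(q',\mu)\|_{L^p(\mathsf Q)}\le C\,\Theta_A(t/n).$$

By Jensen's inequality, $(1-\bar w)e_k+\bar wq'$ is within $r$ of $\mu$. Hence
$$D_k\le r+(3\delta)^{1/p}\big(D_k+W(q',\mu)\big).$$
Take $L^p(\mathsf Q)$ norms, and use (4.5) and $m_k\ge m_n$. The result is
$$r\ge\big(1-(3\delta)^{1/p}\big)m_n-C\,\Theta_A(t/n).$$
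So the event $B$ has probability less than $e^{-t}$ for every smaller $r$. Choosing $(3\delta)^{1/p}<\varepsilon$ proves (c).

The proof has shown more. If $n,t\ge C$ and $n\le N\le(1+\delta)n$, then on $\{\xi_1,\dots,\xi_N\in A\}$, outside an event of probability at most $3e^{-t}$, every $j\in[n,N]$ satisfies
$$D_j\le(1+\varepsilon)\Theta_A(t/n)+Cm_n,\qquad |D_j-m_n|\le\varepsilon m_n+C\,\Theta_A(t/n).\tag{4.10}$$

Part (b) requires an estimate on single observations.

**Lemma 4.3.** *Let $s>0$ and $u=n\mu(\gamma_n>s)$. Then*
$$\mathsf P[D_n>s-4pm_n]\ge\frac u{4(1+u)}.\tag{4.11}$$
*If $s\ge C_1m_n$, where $C_1=4p+20$, then $u\le1/4$ and $n\int(\gamma_n-s)_+^p\,d\mu\le(2m_n)^p$.*

*Proof.* Let $D^{(i)}$ be the distance from $\mu$ of the empirical measure with $\xi_i$ deleted; put $D^{(1)}=0$ if $n=1$. Then $\gamma_n(\xi_i)\le D_n+D^{(i)}$, and $D^{(i)}$ is independent of $\xi_i$. By (4.3), $\mathsf P[D^{(i)}\le4pm_n]\ge1/2$.

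The number of indices $i$ with $\gamma_n(\xi_i)>s$ and $D^{(i)}\le4pm_n$ therefore has mean at least $u/2$. Its second moment is at most $u+u^2$. The Cauchy–Schwarz inequality gives (4.11).

If $s\ge C_1m_n$, the left side of (4.11) is at most $1/20$, so $u\le1/4$. Hence there is a sample with $D_n\le2m_n$ and $\max_i\gamma_n(\xi_i)\le s$. The function $n^{1/p}(\gamma_n-s)_+$ is 1-Lipschitz and vanishes on that sample. Its $L^p(\mu)$ norm is consequently at most $D_n$. ∎

**Part (b).** The set $A$ is bounded, because $\gamma_n\ge\gamma_1/(pn)$. Thus $\Theta_A$ is finite. Fix a small $\eta>0$ and put $\lambda=1-3\sqrt\eta$. By (4.3), there is $\nu$ with $H(\nu|\mu)\le\lambda t/n$ and $\nu\le\mu$ on $A^c$, such that
$$w:=W(\nu,\mu)\ge(1-\eta)\,\Theta_A(t/n)/\kappa(\lambda).$$
We may assume $w>0$. Let $\Gamma$ be an optimal coupling of $\nu$ and $\mu$.

*Step 1: long transports contribute little.* Let $L=\{(x,y):\operatorname{dist}(x,y)^p>\eta nw^p\}$. Its mass $z=\Gamma(L)$ satisfies $nz\le1/\eta$. Let $\nu^L,\mu^L$ be the marginals of $\Gamma|_L$, and put
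$$\sigma=\nu^L-\mu^L,\qquad w_0^p=\int_{L^c}\operatorname{dist}^p\,d\Gamma.$$
Since $W(\nu,\mu+\sigma)\le w_0$, we have $w\le w_0+[\sigma]$.

Let $\beta$ be either $\nu^L$ or $\mu^L$. Integrating the definition of $\gamma_n$ against $n\beta$ gives
$$W\big((n-1)z\mu+\beta,\ nz\mu\big)\le\Big(n\int\gamma_n^p\,d\beta\Big)^{1/p}\le C(m_n+g).$$
For the last inequality, apply Lemma 4.3 with $s=g+C_1m_n$. The function $(\gamma_n-s)_+$ vanishes on $A$, while $\beta\le\mu$ on $A^c$.

The two measures $(n-1)z\mu+\beta$ are therefore within $C(m_n+g)$ of each other. Put $\chi=1+1/\eta$, and add the positive measure $(\chi-(n-1)z)\mu-\mu^L$ to both. This gives $W(\chi\mu+\sigma,\chi\mu)\le C(m_n+g)$. By (4.1),
$$w_0\ge w-C(m_n+g).$$

*Step 2: sampling from $\nu$.* Let $(X_i,Y_i)_{i\le n}$ be i.i.d. from $\Gamma$, and let $e^X,e^Y$ be the two empirical measures. By cyclical monotonicity of $\Gamma$ [28, Theorem 5.10], almost surely
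$$W^p(e^X,e^Y)=\frac1n\sum_i\operatorname{dist}(X_i,Y_i)^p.$$
The part of this average coming from $L^c$ has mean $w_0^p$ and variance at most $\eta w^{2p}$. With probability at least $1-\sqrt\eta$, it is at least $w_0^p-\eta^{1/4}w^p$. Also, $W(e^Y,\mu)\le m_n/\sqrt\eta$ with probability at least $1-\sqrt\eta$. Hence the event
$$B=\big\{D_n\ge(1-\eta^{1/(4p)})w-C(m_n+g)\big\}$$
has $\nu^n(B)\ge1-2\sqrt\eta$.

*Step 3: change of measure.* The entropy inequality
$$\nu^n(B)\log\frac1{\mu^n(B)}\le nH(\nu|\mu)+\log2\tag{4.12}$$
gives $\mathsf P(B)\ge e^{-t}$ once $t\ge(\log2)/\sqrt\eta$. Taking $\eta$ small in terms of $p$ and $\varepsilon$ proves (b). ∎

### 4.3 Proof of Theorem 2.3

Let $C_2\ge1$ be the constant of Theorem 2.2 for $\varepsilon=1/2$. Fix $K=\max\{2C_1,\ 4C_2+2\}$.

**Part (i).** Put $A=\{\gamma_n\le r\}$. If $1\le t<nI_n(r)$, then $\Theta_A(t/n)\le Kr$. The upper bound follows from (4.9) with $N=2n$. It is trivial when $nI_n(r)\le1$.

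If $t>\max\{C_2,nI_n(r)\}$, then $\Theta_A(t/n)\ge Kr$, and Theorem 2.2(b) gives $\mathsf P[D_n\ge r]\ge e^{-t}$. Lemma 4.3 gives $\mathsf P[D_n>r/2]\ge\frac15n\mu(\gamma_n>r)$. Together these prove the lower bound.

**Part (ii).** The upper bound is a union bound over dyadic blocks.

For the lower bound, let $D_i'$ be the distance from $\mu$ of the empirical measure of $\{\xi_j:2^i<j\le2^{i+1}\}$. The $D_i'$ are independent, and $D_i'$ has the law of $D_{2^i}$. By (4.1) and (4.4),
$$D_i'\le2p\,(D_{2^i}+D_{2^{i+1}}).\tag{4.13}$$
Part (i) gives $\mathsf P[\sup_ib_{2^i}D_i'>\lambda/2]\ge1-e^{-c\Sigma(\lambda)}$, and the lower bound follows. The criterion for (1.1) follows by summing over dyadic levels, since (1.1) clearly requires $\sup_nb_nm_n<\infty$.

**Part (iii).** The next lemma adapts Hoffmann-Jørgensen's argument [20].

**Lemma 4.4.** *Put $c_0=(3p)^{-p}/2$. If $\mathsf P[\max_{n\le j\le2n}D_j>r]\le c_0$, then $m_n\le Cr$.*

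*Proof.* For $1\le j\le n$, put
$$\zeta_j=\frac{\delta_{\xi_{n+j}}-\mu}{2n},\qquad S_j=\zeta_1+\dots+\zeta_j.$$
Let $M=\max_j[S_j]$ and $G=\max_j[\zeta_j]=\max_j\gamma_{2n}(\xi_{n+j})$. By (4.1) and (4.4), both are at most $2r$ with probability at least $1-c_0$.

On that event, the empirical measure $\mu+2S_n$ is within $4pr$ of $\mu$. The Lipschitz argument of Lemma 4.3 gives $2n\int(\gamma_{2n}-2r)_+^p\,d\mu\le(4pr)^p$. Hence $\|G\|_p\le6pr$.

Convexity and (4.1) give $[\sigma_1+\sigma_2+\sigma_3]\le3p\max_i[\sigma_i]$, whenever all terms are defined. Splitting the sum at the first index with $[S_j]>s$ therefore gives
$$\mathsf P[M>3ps]\le\mathsf P[M>s]^2+\mathsf P[G>s].$$
Integrate against $ps^{p-1}ds$ to obtain
$$(3p)^{-p}\,\mathsf EM^p\le(2r)^p+c_0\,\mathsf EM^p+\mathsf EG^p.$$
Since $\mathsf EM^p<\infty$, this yields $m_n\le2p\|M\|_p\le Cr$. ∎

By the Hewitt–Savage law, $Y=\limsup_nb_nD_n$ is a.s. constant. Part (i) and the Borel–Cantelli lemma give $Y\le C\Lambda$.

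Conversely, Lemma 4.4 gives $\limsup_nb_nm_n\le CY$. If $K\limsup_nb_nm_n<\lambda<\Lambda$, then $\Sigma(\lambda)=\infty$. The second Borel–Cantelli lemma and (4.13) then give $Y\ge\lambda/(8p)$. Thus $Y\ge c\Lambda$. ∎

### 4.4 Proof of Theorem 2.4

Since $\sum_j\mu(A_{\lceil j/2\rceil}^c)<\infty$, almost surely $\xi_1,\dots,\xi_{2n}\in A_n$ for all large $n$. Apply (4.10) with
$$n=n_i=\lceil(1+\delta/2)^i\rceil,\qquad N=n_{i+1},\qquad A=A_{n_i},\qquad t=(1+\delta)\ell_{n_i}.$$
The exceptional probabilities are summable. For large $i$ and $n_i\le j\le n_{i+1}$, (4.3) gives
$$m_j\le m_{n_i}\le\kappa\big((1+\delta)^{-1}\big)m_j,\qquad\Theta_{A_{n_i}}(t/n_i)\le\kappa\big((1+\delta)^{-2}\big)\theta_j.$$
We may decrease $\delta$ freely. Hence, for each $\varepsilon>0$, almost surely for all large $n$,
$$D_n\le(1+\varepsilon)\theta_n+C_\varepsilon m_n,\qquad|D_n-m_n|\le\varepsilon m_n+C_\varepsilon\theta_n.$$
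This proves (ii) and the upper bounds in (i) and (iii).

For the lower bounds, we show that almost surely
$$D_n\ge(1-\varepsilon)\theta_n-C_\varepsilon(m_n+g_n)\quad\text{for infinitely many even }n.\tag{4.14}$$

Let $M$ be a large even integer, and put $s=1/M$, $\lambda=1-s$ and $N_i=M^i$. Write $e_{N_i}=\lambda\alpha_i+s\beta_i$. Here $\beta_i=e_{N_{i-1}}$, and $\alpha_i$ is the empirical measure of the new block. Passing through the measure $\lambda\alpha_i+s\beta_i+s\mu$ gives
$$W\big(\lambda\alpha_i+2s\mu,\ (1+s)\mu\big)\le D_{N_i}+W(s\beta_i+s\mu,\ 2s\mu).$$
Applying (4.1) to both sides yields
$$W(\alpha_i,\mu)\le\kappa\Big(\frac\lambda{1+s}\Big)\Big(D_{N_i}+\kappa(2s)\,[s(\beta_i-\mu)]\Big).\tag{4.15}$$
The first factor on the right tends to $1$ as $M\to\infty$.

Apply Theorem 2.2(b) to the new block, with $t=\ell_{N_i}$ and $A=A_{N_i}$. By (4.3), the independent events
$$E_i=\big\{W(\alpha_i,\mu)\ge(1-\varepsilon/2)\theta_{N_i}-C_\varepsilon(m_{N_i}+g_{N_i})\big\}$$
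have probability at least $1/(i\log M)$ for large $i$. Infinitely many of them therefore occur.

By Jensen's inequality, $\mathsf E\,[s(\beta_i-\mu)]^p\le m_{N_i}^p$. So the event $F_i=\{[s(\beta_i-\mu)]\le2m_{N_i}\}$ has probability at least $1/2$. It is independent of $(E_j)_{j\ge i}$. Decomposing according to the last $E_i$ that occurs gives
$$\mathsf P\Big[\bigcup_{i_0\le i\le i_1}(E_i\cap F_i)\Big]\ge\tfrac12\,\mathsf P\Big[\bigcup_{i_0\le i\le i_1}E_i\Big].$$
Thus $E_i\cap F_i$ occurs infinitely often with probability at least $1/2$. Inequality (4.15) and the Hewitt–Savage law prove (4.14), and hence (iii).

To finish (i), suppose that the a.s. constant $\limsup_nD_n/(m_n+\theta_n)$ is less than $\eta$. For $n\le j\le2n$, (4.3) gives $m_j+\theta_j\le2p(m_{2n}+\theta_{2n})$. Lemma 4.4 then gives $m_{2n}\le C\eta(m_{2n}+\theta_{2n})$ for large $n$. If $\eta$ is small enough in terms of $p$, then (4.14) with $\varepsilon=1/2$ makes the limit superior at least $1/8$. This is a contradiction. ∎

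### 4.5 Proof of Proposition 2.5

Constants here depend on $p,d,b$.

**Upper bound on $\Theta$.** Let $\nu=u\mu$ have entropy at most $h\le1$. Then $\int\min\{(u-1)^2,|u-1|\}\,d\mu\le Ch$, so $(u-2)_+\mu$ has mass at most $Ch$.

Divide the cube into equal subcubes of volume comparable to $h$, and spread $(u-2)_+\mu$ uniformly within each. This moves $\nu$ by at most $Ch^{1/p+1/d}\le Ch^{1/a}$. The resulting law $\nu'$ differs from $\mu$ by a Lebesgue density $v$ with $|v|\le C$ and $\int v^2\le Ch$. Thus $\|v\|_{L^a}\le Ch^{1/a}$.

It suffices to treat $p\ge2$, because $W$ increases with $p$ and $a=2$ for $p\le2$. Since $1/a\le1/p+1/d$, the dual form of the Poincaré–Sobolev inequality provides a field $j$ with $\operatorname{div}j=-v$, no boundary flux, and $\|j\|_{L^p}\le C\|v\|_{L^a}$.

As in [27], use the Benamou–Brenier formula along $(1-s)\mu+s\nu'$, whose density is at least $(1-s)/b$. This gives
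$$W(\nu',\mu)\le C\|j\|_{L^p}\int_0^1(1-s)^{1/p-1}ds\le Ch^{1/a}.$$

**Lower bound on $\Theta$.** A linear tilt of size $c\sqrt h$ gives $\Theta(h)\ge ch^{1/2}$. Conditioning $\mu$ to avoid a subcube of mass $ch$ gives $\Theta(h)\ge ch^{1/p+1/d}$.

**Conclusion.** Spreading an atom of mass $1/n$ over a subcube of volume comparable to $1/n$ gives
$$\gamma_n\le Cn^{-1/p-1/d}+\Theta(C/n)\le Cn^{-1/a}.$$
The fluctuation of the sample mean gives $m_n\ge cn^{-1/2}$. The distance from a $\mu$-distributed point to the nearest observation gives $m_n\ge cn^{-1/d}$. Hence $m_n\ge cn^{-1/a}$.

The tail estimates now follow from (4.9) and Theorem 2.2(b), with $A=\mathbb S$ and $t$ a suitable multiple of $nr^a$.

Finally, $(\ell_n/n)^{1/a}=o(m_n)$ in the stated cases. For $d\ge3$ this holds because $a<d$. For the uniform law in dimension two, it follows from $m_n\ge c\sqrt{\log n/n}$ [1]. Apply Theorem 2.4(ii). ∎

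### 4.6 Proof of Theorem 2.6

The argument for (4.3) gives $\Omega^\mu(h)\le\kappa(\lambda)\Omega^\mu(\lambda h)$. For finite measures, put
$$\Delta(\alpha,\beta)=\int\frac{(d\alpha-d\beta)^2}{d\alpha+d\beta}.$$
This functional is subadditive and homogeneous. For probability measures, comparison with the Hellinger and $\chi^2$ divergences gives
$$H\Big(\mu\,\Big|\,\frac{\mu+\nu}2\Big)\le\tfrac12\Delta(\mu,\nu)\le\min\{H(\mu|\nu),H(\nu|\mu)\}.$$
Hence, by (4.1),
$$W(\nu,\mu)\le2p\,\Omega^\mu\big(\Delta(\mu,\nu)/2\big),\qquad\Theta(h)\le2p\,\Omega^\mu(h).\tag{4.16}$$

**Lemma 4.5.** *For all laws $\mu,\mu'$ and all $\varepsilon\in(0,1]$,*
$$\Omega^\mu(h)\le C_\varepsilon\,\Omega^{\mu'}(h)+6p\,\varepsilon^{1/p}\,W(\mu,\mu').$$

*Proof.* Let $H(\mu|\nu)\le h$, so that $\Delta(\mu,\nu)\le2h$. Separate the set where $\nu$ has a density within $\varepsilon$ of $1$, and write
$$\nu-\mu=v\mu+\beta_+-\beta_-,$$
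where $\beta_\pm$ are the positive and negative parts off that set. Then $|v|\le\varepsilon$, $\int v^2d\mu\le6h$ and $\beta_-\le\mu$. The total mass of $\beta_++\beta_-$ is at most $6h/\varepsilon$.

Put $\alpha=(\varepsilon+v)\mu+\beta_+$ and $\beta=\varepsilon\mu+\beta_-$. These measures have the same mass $z\in[\varepsilon,2]$. Adding $2\mu-\beta\ge0$ to both and using (4.1) gives $W(\nu,\mu)\le2p\,W(\alpha,\beta)$.

Let $(Y,Y')$ be an optimal coupling of $\mu$ and $\mu'$, and put $v'(Y')=\mathsf E[v(Y)\mid Y']$. Define $\alpha'=(\varepsilon+v')\mu'+\beta_+$ and $\beta'=\varepsilon\mu'+\beta_-$. Weighting the coupling by $\varepsilon+v(Y)$, and then by $\varepsilon$, shows that
$$W(\alpha,\alpha')+W(\beta,\beta')\le3\varepsilon^{1/p}W(\mu,\mu').$$

By Jensen's inequality, $|v'|\le\varepsilon$ and $\int v'^2d\mu'\le6h$. Subadditivity shows that $\Delta(\alpha'/z,\mu')$ and $\Delta(\beta'/z,\mu')$ are at most $12h/\varepsilon^2$. Thus (4.16) gives $W(\alpha',\beta')\le C_\varepsilon\Omega^{\mu'}(h)$. ∎

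**Part (i).** Put $\omega=\Omega^\mu(t/n)$, $\hat\omega=\Omega^{e_n}(t/n)$ and $k=\lfloor n/4\rfloor$. Let $B$ be an $n$-symmetric event of probability at least $e^{-t-2}$. Apply Lemma 4.2 to the first $2k$ observations, with $A=\mathbb S$. By (4.8) and (4.16), its error satisfies $\bar\theta\le C\omega$.

By symmetry, $\|\hat m_n\|_{L^p(\mathsf Q)}=\|W(e_k,e_n)\|_{L^p(\mathsf Q)}$. Using (4.2), we get
$$\|\hat m_n\|_{L^p(\mathsf Q)}\le2\|D_k\|_{L^p(\mathsf Q)}\le C(m_n+\omega).$$
Let $e_k'$ be the empirical measure of $\xi_{k+1},\dots,\xi_{2k}$. By Jensen's inequality, the distance between two independent empirical measures of size $k$ from $\mu$ has $L^p$ norm at least $m_k$. Hence
$$2\|\hat m_n\|_{L^p(\mathsf Q)}\ge\|W(e_k,e_k')\|_{L^p(\mathsf Q)}\ge m_k-2\bar\theta\ge m_n-C\omega.$$

Take for $B$ the event on which $\hat m_n$ itself violates one of these two bounds. It follows that each such event has probability less than $e^{-t-2}$. Together with (4.9), this shows that with probability at least $1-e^{-t}$,
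$$\sup_{j\ge n}D_j\le C\,r_n(t),\qquad \hat m_n\le C\,r_n(t),\qquad m_n\le2\hat m_n+C\omega.$$

On this event, Lemma 4.5 gives $\hat\omega\le C(\omega+D_n)\le C\,r_n(t)$. In the other direction it gives
$$r_n(t)\le2\hat m_n+C\omega\le2\hat m_n+C_\varepsilon\hat\omega+C\varepsilon^{1/p}\,r_n(t).$$
Choosing $\varepsilon$ small absorbs the last term and proves (i).

**Part (ii).** Choose $\nu$ with $H(\mu|\nu)\le t/(10n)$ and $W(\nu,\mu)\ge\omega/(20p)$. Inequality (4.12), with $\mu$ and $\nu$ interchanged, gives $\mathsf P[W(e_n,\nu)>U_n]\le1/5$ for $t\ge7$. Also, $\mathsf P[D_n>U_n]\le e^{-t}$.

By Theorem 2.2(c) and (4.16), $D_n\ge m_n/2-C\omega$ with probability at least $1-2e^{-t}$. Thus, with probability at least $1/2$,
$$2U_n\ge\omega/(20p)\qquad\text{and}\qquad U_n\ge m_n/2-C\omega.$$
These two inequalities imply $U_n\ge c\,r_n(t)$. ∎

### 4.7 Proofs of Theorems 3.1 and 3.2

Put $D_n=W(e_n,\tilde\mu)$, so that $R_n^p=\mathsf E_\pi[D_n^p\mid\mathcal F_n]$. For Theorem 3.1, set
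$$\hat R_n=\hat r_{n^*}(t+\ell_{n^*}),\qquad V=\sup_{n\ge4}D_n/\hat R_n.$$

Let $s\ge1$. Conditionally on $\tilde\mu$, apply Theorem 2.6(i) at the sample sizes $2^i$, $i\ge2$, and the levels $st+2\log i$. If $\tilde\mu$ is a point mass, then $D_n=0$ and there is nothing to prove. The growth bound on $\Omega$ gives $\hat r_{2^i}(st+2\log i)\le Cs\,\hat R_{2^i}$. Hence
$$\mathsf P_\pi[V>C_3s]\le e^{-st}\qquad(s\ge1).$$
Integration gives $\mathsf E_\pi(V^p-C_3^p)_+\le C_4e^{-t}$. By Doob's maximal inequality, with probability at least $1-e^{-t}$,
$$\mathsf E_\pi[V^p\mid\mathcal F_n]\le C_3^p+C_4\qquad\text{for all }n.$$
Since $\hat R_n$ is $\mathcal F_n$-measurable, $R_n^p\le\hat R_n^p\,\mathsf E_\pi[V^p\mid\mathcal F_n]$. This proves Theorem 3.1.

For Theorem 3.2, Theorem 2.4(ii) shows that the indicator of $\{|D_n-m_n(\tilde\mu)|>\varepsilon m_n(\tilde\mu)\}$ tends to zero a.s. By the conditional dominated convergence theorem of Blackwell and Dubins [4, Theorem 2], so does its conditional expectation given $\mathcal F_n$. That conditional expectation is the stated posterior probability. Taking $\varepsilon$ along a sequence decreasing to zero completes the proof. ∎
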